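\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Landau constant conjecture}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Rademacher's function is extremal in a sharp covering theorem of Landau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rademacher conjectured that the universal covering of the complement of the hexagonal lattice is extremal for Landau's constant. We prove that it is the unique extremal, among all holomorphic functions, when $|f'(0)|$ is replaced by a weighted Dirichlet norm $\|f\|_\nu$ with $0<\nu\le\nu_0$. For Bloch's problem in the same norms, the Ahlfors--Grunsky function is not extremal, except possibly for a discrete set of $\nu$. We also solve the pointwise Landau problem for hyperbolic metrics with cone angles close to $2\pi$. Rademacher's conjecture itself is the limit $\nu\to\infty$ and is not settled here.
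\end{abstract}
\maketitle

\section{Introduction}

For $f$ holomorphic in the unit disk $\D$, let $\ell(f)$ be the supremum of the radii of the disks contained in $f(\D)$. Let $b(f)$ be the same supremum over the disks that $f$ covers univalently. The Landau and Bloch constants are
\[
\mathcal L=\inf\{\ell(f):|f'(0)|=1\},\qquad \mathcal B=\inf\{b(f):|f'(0)|=1\}.
\]
The lattice $\Lambda=\sqrt3\,(\Z+e^{\pi i/3}\Z)$ divides the plane into equilateral \emph{faces} of circumradius $1$. Let $\PP$ be the set of their centers. \emph{Rademacher's function} is a universal covering $R:\D\to\C\setminus\Lambda$ with $R(0)\in\PP$. It has $\ell(R)=1$, which gives the bound
\begin{equation}\label{eq:Rad}
\mathcal L\le\frac1{|R'(0)|}=\frac{\Gamma(1/3)\Gamma(5/6)}{\Gamma(1/6)}=0.5432589\ldots
\end{equation}
of Rademacher~\cite{Rad}, who made the following conjecture in 1943.

\begin{conj}
Equality holds in \eqref{eq:Rad}. Equivalently, $|f'(0)|\le|R'(0)|\,\ell(f)$ for all $f$.
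\end{conj}

Table~\ref{tab} lists some lower bounds.
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}\hline
Lower bound for $\mathcal L$&Reference\\\hline
$\mathcal L\ge1/2$&Ahlfors~\cite{Ahl}\\
$\mathcal L>1/2$&Pommerenke~\cite{Pom}\\
$\mathcal L>1/2+2\cdot10^{-8}$&Chen--Shiba~\cite{CS}\\
$\mathcal L>0.51$&Wikstr\"om~\cite{Wik}\\\hline
\end{tabular}
\caption{Lower bounds for the Landau constant.}\label{tab}
\end{table}
Baernstein and Vinson~\cite{BV} proved local minimality results for $\Lambda$. Baernstein, Eremenko, Fryntov and Solynin~\cite{BEFS} obtained sharp theorems of Landau type by minimizing the hyperbolic density over omitted sets $S\times2\pi\Z$, where only the linear set $S$ varies. Honeycomb structures also arise in shape optimization under an inradius constraint~\cite{BBV}.

The parallel conjecture of Ahlfors and Grunsky~\cite{AG} for $\mathcal B$ was recently disproved by Zhang~\cite{Zha}, who sheared one strip of triangles in the conjectured extremal surface. This raises the question whether the equilateral pattern is exactly optimal in any problem of this type. Our main result shows that it is.

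Let $Q_\nu$ be the Legendre function of the second kind. For $\nu>0$ put
\[
\|f\|_\nu^2=\frac{2\nu(\nu+1)}\pi\int_\D|f'(z)|^2\,Q_\nu\Bigl(\frac{1+|z|^2}{1-|z|^2}\Bigr)\,dx\,dy .
\]
This is the mean of $(1-|z|^2)^2|f'(z)|^2$ for a radial probability measure, the law of hyperbolic Brownian motion at an exponential time. If $\ell(f)<\infty$, then $\|f\|_\nu\to|f'(0)|$ as $\nu\to\infty$.

\begin{thm}\label{thm:main}
There is $\nu_0>0$ such that, for $0<\nu\le\nu_0$ and every holomorphic function $f$ on $\D$,
\begin{equation}\label{eq:main}
\|f\|_\nu\le\|R\|_\nu\,\ell(f).
\end{equation}
If $0<\ell(f)<\infty$, equality holds exactly when $f(z)=aR(e^{i\theta}z)+b$ with constants $a\ne0$, $b$ and $\theta\in\mathbb R$.
\end{thm}

No discreteness, periodicity or closeness to $\Lambda$ is assumed of the omitted set.

The method also gives a pointwise theorem. For a locally finite set $E\subset\C$ and $0<\beta\le1$, let $\rho_{E,\beta}|dz|$ be the largest metric of curvature $-1$ on $\C\setminus E$ whose density is $O(|z-a|^{-\beta})$ at each $a\in E$; see~\cite{Hei,KRS}. Its cone angles are $2\pi(1-\beta)$. Put
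\[
L_\beta=\sqrt{\frac{\sin(\pi\beta/6)}{\sin(\pi/3-\pi\beta/6)}}\;
\frac{\Gamma(1/3)\,\Gamma(1-\beta/6)}{\Gamma(1/3-\beta/6)} .
\]
Then $L_1$ is Rademacher's value and $L_{1/2}$ is the Ahlfors--Grunsky value.

\begin{thm}\label{thm:cone}
There is $\beta_0>0$ such that, for $0<\beta\le\beta_0$ and every locally finite set $E$ meeting all closed disks of radius $1$,
\[
\rho_{E,\beta}(z)\ge2L_\beta,\qquad z\in\C\setminus E.
\]
Equality holds exactly when $E$ is congruent to $\Lambda$ and $z$ is the center of a face.
\end{thm}

The norms $\|\cdot\|_\nu$ still detect Zhang's deformation, so they separate Landau's problem from Bloch's.

\begin{thm}\label{thm:AG}
Let $g$ be the Ahlfors--Grunsky function. For every $\nu>0$ outside a set with no accumulation point in $(0,\infty)$, there is $f$ with $\|f\|_\nu/b(f)>\|g\|_\nu/b(g)$.
\end{thm}

These results do not determine $\mathcal L$. The Landau constant conjecture would follow from \eqref{eq:main} for arbitrarily large $\nu$, or from Theorem~\ref{thm:cone} with $\beta=1$. Our thresholds $\nu_0$ and $\beta_0$ are small, and we have not computed them.

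\medskip\noindent\textbf{Sketch of the proof.}
As in Ahlfors' method~\cite{Ahl}, we construct a barrier on the image. For small $\nu$ the relevant Green function varies slowly, and the density of the omitted set $E$ dominates. By Kershner's theorem~\cite{Ker}, $\Lambda$ has the least density. This alone gives no sharp inequality, because a shear of size $t$ gains only $t^2$ in density and causes errors of order $t$.

We measure the failure of equality in Kershner's theorem by a function $\DD$. Where $\DD$ is small, $E$ is obtained from $\Lambda$ by shearing strips, up to an error $O(\DD)$. These strips are the train tracks of Kenyon and Schlenker~\cite{KS}. The combination of a defect with a rigidity estimate is familiar from crystallization~\cite{The}.

In the plane, unlike on Zhang's surface, each shear is odd under a reflection through every vertex and every face center. Its first variation therefore vanishes at the centers, and it decays exponentially, uniformly in $\nu$. Patching these first variations gives an approximate solution with error $O(\DD)$. The main step shows that this error has the favorable sign on average. A Yukawa potential then turns the approximate solution into a barrier.

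\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:facts} contains three maximum principles. Sections~\ref{sec:defect} and~\ref{sec:kershner} treat the geometry of coverings and the averaging step. Section~\ref{sec:model} studies the lattice. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:cone} and~\ref{sec:AG}.

\section{Classical analytic facts and notation}\label{sec:facts}

We write $z=x+iy$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and $D(a,r)$ for an open disk. Unmarked integrals are taken with respect to area. Put
\[
\eps=\nu(\nu+1),\qquad A=\frac{3\sqrt3}{4\pi}=0.413\ldots,
\]
so that a face of $\Lambda$ has area $\pi A$. A \emph{symmetry} is an isometry of the plane, possibly a reflection, that preserves $\Lambda$.

Let $\rho_\D=2/(1-|z|^2)$. For a closed set $E$, let $\rho_E$ be the Poincar\'e density of curvature $-1$ on $\C\setminus E$, with $\rho_E=\infty$ on $E$. It increases with $E$ and is at most $2/\dist(z,E)$. For distinct $a,b\in E$ we have~\cite{Hem}
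\begin{equation}\label{eq:hempel}
\rho_E(z)\ge\frac1{|z-a|\,\bigl(5+\bigl|\log|(z-a)/(b-a)|\bigr|\bigr)} .
\end{equation}
If $E\cap D(a,\eta)=\{a\}$, then in this disk
\begin{equation}\label{eq:punct}
\rho_E(z)\le\frac1{|z-a|\log(\eta/|z-a|)}.
\end{equation}

\begin{lem}\label{lem:max}
Let $c>0$. If $w\in C^2(\C\setminus E)$ is bounded above and $\Delta w\ge c\rho_E^2w$, then $w\le0$.
\end{lem}
\begin{proof}
Lift $w$ to $\D$. The function $t(1-|z|^2)^{-\alpha}$ with $t,\alpha>0$ is a supersolution when $\alpha(\alpha+1)\le c$, so it dominates the lift. Let $t\downarrow0$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $h\in C^2(\C\setminus E)$ be positive, with $-\Delta h+\eps\rho_E^2h\ge\eps$. Then every holomorphic $f:\D\to\C\setminus E$ satisfies $\|f\|_\nu^2\le4h(f(0))$. The inequality is strict unless $f$ is a covering onto a component of $\C\setminus E$.
\end{lem}
\begin{proof}
The function $v=h\circ f$ satisfies
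\[
-\Delta v+\eps\rho_\D^2v\ge\eps|f'|^2+\eps\bigl(\rho_\D^2-\rho_E(f)^2|f'|^2\bigr)v .
\]
By the Schwarz--Pick lemma the last term is positive, unless $f$ is a covering, when it vanishes. The Green function of $-\Delta+\eps\rho_\D^2$ with pole $0$ is $\frac1{2\pi}Q_\nu\bigl(\frac{1+|z|^2}{1-|z|^2}\bigr)$. A positive supersolution dominates the Green potential of its source, and the lemma follows.
\end{proof}

The next lemma locates the extremum of a symmetric function. For the hyperbolic density this is known; see Bonk and Cherry~\cite{BC}. The proof keeps the gradient in a quadrant, as in the work of Atar and Burdzy~\cite{AB}. Let $T_0$ be the closed triangle with vertices $0$, $\sqrt3/2$ and $p_0=(\sqrt3+i)/2\in\PP$. Its sides lie on mirrors of $\Lambda$.

\begin{lem}\label{lem:mono}
Let $F$ be smooth on $\C\setminus\Lambda$ and invariant under all symmetries. Suppose that $w=F_x$ and $w=F_y$ both satisfy $\Delta w\ge Vw$ on $T_0\setminus\{0\}$, where $V>0$, and $\limsup w\le0$ as $z\to0$ in $T_0$. Then $F_x,F_y\le0$ on $T_0\setminus\{0\}$. In particular, $F$ is nonincreasing along every segment in $T_0$ that ends at $p_0$.
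\end{lem}
\begin{proof}
Put $w_1=F_x/\cos(\pi/6)$ and $w_2=F_y/\sin(\pi/6)$. Suppose that $\max(w_1,w_2)$ has a positive maximum, attained by $w_j$ at $z$. Then $z$ is not a vertex, since $\nabla F$ vanishes at $\sqrt3/2$ and $p_0$.

We claim that $\nabla w_j(z)=0$. This is clear in the interior. On a leg, one of $w_1,w_2$ vanishes and the other has zero normal derivative. On the hypotenuse $w_1=w_2$, so both outward normal derivatives are nonnegative at $z$. They are multiples of $F_{nn}$ with coefficients of opposite signs, so both vanish.

The claim gives $\Delta w_j(z)\le0$, which contradicts $\Delta w_j\ge Vw_j>0$.
\end{proof}

\section{The defect of a covering}\label{sec:defect}

Let $E$ be a closed set meeting every closed unit disk. We use two absolute constants, $\eta\le10^{-4}$ and $s\in(0,1)$, which are fixed in Lemmas~\ref{lem:spare} and~\ref{lem:u}. Put $\kappa=s/100$ and $r_0=\eta^2/20$. The constants $C,c>0$ and those in $O(\cdot)$ may depend on $\eta$ and $s$. They never depend on $E$, $\nu$ or $\beta$.

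\subsection{The triangulation}
Let $Z$ be a maximal subset of $E$ with mutual distances at least $\eta$, and let $n_Z=\sum_{a\in Z}\delta_a$. For $a\in Z$, choose a point $b_a$ of $E$ in the Voronoi cell of $a$ as far from $a$ as possible. Put $\eta_a=|b_a-a|<\eta$. The closed disks of radii $1+\eta_a$ about the points $a\in Z$ cover the plane.

Fix a Delaunay triangulation of $Z$. The circumcenter of a triangle $T$ lies in one of these disks, say the one about $a(T)$. So the circumradius of $T$ is at most $1+\eta_{a(T)}$, and its area satisfies
\begin{equation}\label{eq:area}
|T|\le\pi A+3\eta_{a(T)} .
\end{equation}
All angles are bounded below. With $z_T$ the centroid of $T$, define the \emph{defect} by
\[
\gamma=\sum_T\bigl||T|-\pi A\bigr|\,\delta_{z_T}+\sum_a\eta_a\delta_a,\qquad
\DD(z)=\int e^{-\kappa\langle z-\zeta\rangle}\,d\gamma(\zeta).
\]
Then $\DD\le C$ and $|\nabla\DD|+|\nabla^2\DD|\le C\DD$. If $\gamma=0$, then $E$ is congruent to $\Lambda$. \emph{In this section and the next we assume $\gamma\ne0$}, so that $\DD>0$.

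A triangle with circumradius $\varrho$ and angles $\alpha_j$ has area $2\varrho^2\prod\sin\alpha_j$. The product has a nondegenerate maximum at the equilateral triangle. Hence each side of $T$ has length
\begin{equation}\label{eq:shape}
\sqrt3+O\Bigl(\bigl(\bigl||T|-\pi A\bigr|+\eta_{a(T)}\bigr)^{1/2}\Bigr).
\end{equation}

Put $r=\dist(z,Z)$, and call $\{r\ge r_0\}$ the \emph{thick part}. Let $Y\ge1$ be a fixed smooth function of $r$, equal to $\log(1/r)$ for $r\le2r_0$ and to $1$ for $r\ge\eta/3$. Put
\[
\varpi=r^{-2}Y^{-2-s}.
\]

We need two partitions of unity indexed by $Z$. The first, $(\theta_a)$, is smooth with uniformly bounded derivatives, and $\theta_a$ is supported in $D(a,2)$ and equals $1$ on $D(a,2r_0)$. The second, $(\chi_a)$, is Lipschitz. On a triangle with barycentric coordinates $x_a,x_b,x_c$ it is
\[
\chi_a=\frac{\vartheta(x_a)}{\vartheta(x_a)+\vartheta(x_b)+\vartheta(x_c)},
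\]
where $\vartheta$ is smooth, zero on $[0,1/4]$ and positive on $(1/4,1]$. Thus $\chi_a=1$ on $D(a,2r_0)$, and $\int_T\chi_a=|T|/3$ when $a$ is a vertex of $T$.

\subsection{Slip fields}
A \emph{strip} $\sigma$ is a row of faces of $\Lambda$ between two consecutive parallel lattice lines. Put $|\sigma|=\dist(0,\sigma)$, and let $e_\sigma$ be an edge vector parallel to $\sigma$. Let $d^\sigma$ be the continuous vector field that is affine on $\sigma$, equals $e_\sigma$ on the side into which $ie_\sigma$ points, and vanishes on the other side. Reversing $e_\sigma$ changes $d^\sigma$ by a constant. A \emph{slip field} is a locally finite sum
\[
d=d(0)+\sum_\sigma t_\sigma\bigl(d^\sigma-d^\sigma(0)\bigr)
\]
with bounded real coefficients $t_\sigma$. We put
\[
\|d\|=|d(0)|+\sum_\sigma|t_\sigma|e^{-|\sigma|}.
\]
Each face lies in three strips, and the three matrices $\nabla d^\sigma$ on it form a basis of the trace-free matrices. So $d$ determines the $t_\sigma$, and every infinitesimal rigid motion $X(z)=b+i\theta z$ is a slip field.

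\begin{lem}\label{lem:sym}
Let $l$ be a linear functional on slip fields, continuous for $\|\cdot\|$. If $l$ is invariant under the symmetries fixing a point $p\in\Lambda\cup\PP$, then $l=0$.
\end{lem}
\begin{proof}
For each $\sigma$, the line through $p$ perpendicular to $\sigma$ is a mirror of $\Lambda$. The reflection in it reverses both $d^\sigma$ and the constant field $e_\sigma$. These fields span a dense subspace.
\end{proof}

A \emph{model} is a pair $(F_0,F_1)$ with the following properties. The function $F_0$ is smooth on $\C\setminus\Lambda$ and invariant under symmetries. The map $d\mapsto F_1[d]$ is linear from slip fields to smooth functions on $\C\setminus\Lambda$, commutes with symmetries, and satisfies $F_1[X]=-X\cdot\nabla F_0$ for rigid $X$. Finally,
\[
\|F_0\|_{C^4}\le C,\qquad\|F_1[d]\|_{C^3}\le C\|d\|\qquad
\text{on }\{|z|\le20,\ \dist(z,\Lambda)\ge r_0/2\}.
\]

\subsection{Charts}
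Call $a\in Z$ \emph{regular} if $\DD(a)\le\tau_0^2$, where $\tau_0$ is a sufficiently small constant. Within a bounded distance of an irregular vertex we have $\DD\ge c$, so every bounded quantity is $O(\DD)$ there.

\begin{lem}\label{lem:chart}
Let $a$ be regular. Put $\tau=\DD(a)^{1/2}$ and $N=(10\kappa)^{-1}\log(1/\tau)$.
\begin{enumerate}
\item In suitable Euclidean coordinates with origin $a$, there is an embedding $z\mapsto z+v(z)$ of the union of the faces meeting $D(0,N)$, with $v(0)=0$, that maps faces affinely onto Delaunay triangles. There is also a slip field $d=d_a$ with $d(0)=0$ such that, for $|z|\le N$ and all $\sigma$,
\begin{equation}\label{eq:chart}
|\nabla v|\le C\tau e^{\kappa|z|},\qquad|t_\sigma|\le C\tau e^{\kappa|\sigma|},\qquad
|\nabla v-\nabla d|\le C\tau^2e^{3\kappa|z|}.
\end{equation}
We call these data the \emph{chart} at $a$.
\item Let $a'$ be regular with $|a-a'|\le10$. Move the chart at $a'$ by a suitable orientation-preserving symmetry, and let $d'$ be the resulting slip field. Then the change of coordinates to the chart at $a$ is $\mathrm{id}+X+O(\tau^2)$ on bounded sets, where $X$ is rigid, $\|X\|=O(\tau)$ and $\|d-d'-X\|=O(\tau^2)$.
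\item For a model, let $F_a$ be the function $F_0+F_1[d_a]$ read in the chart at $a$. For $a'$ as in \textup{(2)}, $F_a-F_{a'}=O(\tau^2)$ in $C^2$ on the thick part of $D(a,5)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{For (1).} We have $\gamma(D(a,\varrho))\le C\tau^2e^{\kappa\varrho}$ and $e^{\kappa N}=\tau^{-1/10}$. By \eqref{eq:shape}, a triangle at distance $\varrho\le2N$ from $a$ has sides $\sqrt3+O(\tau e^{\kappa\varrho/2})$ and area $\pi A+O(\tau^2e^{\kappa\varrho})$. These triangles are nearly equilateral, so six meet at each vertex.

Declaring them equilateral of side $\sqrt3$ therefore gives a flat metric. Its exponential map at $a$ yields a simplicial map $\mathrm{id}+v$, with Lipschitz constant at most $1.1$. Choose the coordinates so that one edge at $0$ keeps its direction. Between adjacent faces near $z$, the matrix $\nabla v$ changes by $O(\tau e^{0.6\kappa|z|})$. Summing along a ray gives the first bound in \eqref{eq:chart}. In particular $v$ and $\nabla v$ are uniformly small, and the map is an embedding. Moreover,
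\[
\operatorname{div}v=\det(I+\nabla v)-1-\det\nabla v=O(\tau^2e^{2\kappa|z|}).
\]

On each face $T$, write the trace-free part of $\nabla v$ as $\sum_{\sigma\supset T}t_\sigma(T)\nabla d^\sigma$. If $T$ and $T'$ share an edge $e$, then $(\nabla v)e$ is the same on both. The strips parallel to $e$ do not contribute to this vector. The two strips containing $T\cup T'$ contribute in independent directions. For these two strips we conclude that
\[
t_\sigma(T)-t_\sigma(T')=O(\tau^2e^{2\kappa|z|}).
\]
For each strip meeting $D(0,N)$, let $t_\sigma$ be the value $t_\sigma(T)$ on a face of $\sigma$ nearest to $0$. Let $t_\sigma=0$ for the other strips. Summing along strips gives the remaining bounds.

\emph{For (2).} Choose the symmetry so that the two charts give the same label to each triangle. The change of coordinates is then $Q(z)=e^{i\theta}z+b$ with $\theta,b=O(\tau)$, and $Q\circ(\mathrm{id}+v')=\mathrm{id}+v$. Put $X=b+i\theta z$. By \eqref{eq:chart}, the field $d-d'-X$ is $O(\tau^2)$ at $0$, and its coefficients are $O(\tau^2e^{3\kappa|\sigma|})$ for $|\sigma|\le N/2$. For $|\sigma|>N/2$ we have $\tau\ge e^{-20\kappa|\sigma|}$, so the coefficients are $O(\tau e^{\kappa|\sigma|})=O(\tau^2e^{21\kappa|\sigma|})$. Since $21\kappa<1$, the claim follows.

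\emph{For (3).} In the chart at $a$,
\[
F_{a'}=(F_0+F_1[d'])\circ Q^{-1}=F_0+F_1[d'+X]+O(\tau^2)=F_a+O(\tau^2).\qedhere
\]
\end{proof}

\section{A weighted form of Kershner's theorem}\label{sec:kershner}

For each $a\in Z$ let $m_a$ be a probability measure on $D(a,1)$, and put $m=300\sum_a\eta_am_a$. This measure will account for the points of $E\setminus Z$. We consider locally integrable functions $S,P,q$ such that
\begin{equation}\label{eq:S}
S=\Delta P+2\pi A\,n_Z-1+q
\end{equation}
as distributions. We make three assumptions, in which $\eps$ may be any small positive number.
\begin{enumerate}
\item[(H1)] $|S|\le C\DD\varpi$.
\item[(H2)] $|\nabla P|\le C$ on the thick part. For some model and every regular $a$, we have $\nabla P=\nabla F_a+O(\DD)$ on the thick part of $D(a,5)$.
\item[(H3)] $\bigl|\int\chi_aq\bigr|\le C\eps\DD(a)$ for all $a\in Z$.
\end{enumerate}

\begin{prop}\label{prop:kershner}
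There are constants $L_0$ and $c$ such that, if $\eps$ is small enough,
\[
\int gS+\int g\,dm\ge c\int g\DD
\]
for every positive, integrable, Lipschitz function $g$ with $|\nabla g|\le g/L_0$.
\end{prop}
\begin{proof}
For large $L_0$, the quantities $I=\int g\DD$, $\sum_ag(a)\DD(a)$ and $\int g\,d\gamma$ are comparable, with constants independent of $L_0$. By (H1),
\begin{equation}\label{eq:discretize}
\int gS=\sum_ag(a)\int\chi_aS+O(I/L_0).
\end{equation}

\emph{Two flows.} A flow is an antisymmetric function on oriented edges. Its divergence is $\operatorname{div}J(a)=\sum_bJ(a,b)$. With $\alpha_{T,a}$ the angle of $T$ at $a$, put
\[
J(a,b)=-\frac13\sum_{T\supset[a,b]}\int_T\nabla(\chi_a-\chi_b)\cdot\nabla P,\qquad
\Theta(a,b)=\frac13\sum_{T\supset[a,b]}(\alpha_{T,a}-\alpha_{T,b}).
\]
Both flows are bounded. Also $\operatorname{div}J(a)=-\int\nabla\chi_a\cdot\nabla P$ and $\operatorname{div}\Theta(a)=\frac\pi3(6-\deg a)$. So \eqref{eq:S} and (H3) give
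\begin{equation}\label{eq:sa}
\int\chi_aS=\frac13\sum_{T\ni a}(\pi A-|T|)+\operatorname{div}(J+A\Theta)(a)+O(\eps\DD(a)).
\end{equation}

\emph{The stream function.} The flow $J$ has size $\DD^{1/2}$, which is too large to estimate directly. We claim that
\begin{equation}\label{eq:flow}
\operatorname{div}J=c_1\operatorname{div}\Theta+\operatorname{div}J',\qquad|c_1|\le C,\quad|J'|\le C\DD,
\end{equation}
for some number $c_1$ and some flow $J'$.

The number $J(a,b)$ is linear in $P$ and depends smoothly on four vertices. In the chart at a regular vertex, (H2) and \eqref{eq:chart} therefore give $J=J_1[d]+O(\tau^2)$ on the edges at that vertex. The term of order zero vanishes, because a half-turn reverses any given edge. The linear term $J_1[d]$ is defined on all edges of $\Lambda$ and commutes with symmetries. It vanishes for rigid $d$, since then the triangles and the function move together. By Lemma~\ref{lem:sym}, $\operatorname{div}J_1[d]=0$.

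Consequently there is a function $\Psi^\sigma$ on faces with
\[
J_1[d^\sigma](a,b)=\Psi^\sigma(T)-\Psi^\sigma(T'),
\]
where $T$ lies to the left of $(a,b)$ and $T'$ to the right. The flow $J_1[d^\sigma]$ is periodic along $\sigma$ and is $O(e^{-\dist(a,\sigma)})$. So $\Psi^\sigma$ has a limit on each side of $\sigma$.

The half-turn about the midpoint of an edge crossing $\sigma$ changes $d^\sigma$ by a constant. It therefore changes $\Psi^\sigma$ by a constant, which is zero because the half-turn is an involution. As it exchanges the two sides, the two limits agree. We normalize them to be $0$, so that $\Psi^\sigma(T)=O(e^{-\dist(T,\sigma)})$.

Now $\Psi[d]=\sum t_\sigma\Psi^\sigma$ is a stream function for $J_1[d]$, and it commutes with orientation-preserving symmetries. For $X=b+i\theta z$ it is constant, of the form $c_1\theta$.

Let $\Omega[d](T)$ be the mean of the rotation rates $\operatorname{Im}\frac{d(b)-d(a)}{b-a}$ of the three edges $[a,b]$ of $T$. The variation of an angle is the difference of two such rates. It follows that the linear term of $\Theta(a,b)$ is $\Omega[d](T)-\Omega[d](T')$. Also $\Omega[X]=\theta$, so $\Psi-c_1\Omega$ vanishes on rigid fields.

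For a Delaunay triangle $T$ with regular vertices, let $\Psi'(T)$ be the value of $(\Psi-c_1\Omega)[d]$ on $T$ in the chart at one of them. By Lemma~\ref{lem:chart}(2), another choice changes it by $O(\DD)$. Put $\Psi'=0$ on all other triangles. Then on every edge
\[
J(a,b)-c_1\Theta(a,b)=\Psi'(T)-\Psi'(T')+O(\DD).
\]
The flow $\Psi'(T)-\Psi'(T')$ has zero divergence, and \eqref{eq:flow} follows.

\emph{Vertices of degree other than six.} Let $Z_0$ be the set of these vertices. They are irregular, so $\sum_{Z_0}g(a)\le CI$. Put
\[
\zeta(z)=\Bigl(1-\frac{\log^+\dist(z,Z_0)}{\log\sqrt{L_0}}\Bigr)_+ .
\]
Since $\operatorname{div}\Theta$ is supported on $Z_0$, where $\zeta=1$,
\[
\sum_ag(a)\operatorname{div}\Theta(a)=\frac12\sum_{(a,b)}\Theta(a,b)\bigl((\zeta g)(a)-(\zeta g)(b)\bigr).
\]
We have $\Theta^2\le C\DD$. Grouping the edges by a nearest point of $Z_0$ gives
\[
\sum_{(a,b)}\frac{|(\zeta g)(a)-(\zeta g)(b)|^2}{g(a)}\le C\Bigl(\frac1{\log L_0}+\frac1{L_0}\Bigr)\sum_{a\in Z_0}g(a).
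\]
By the Cauchy--Schwarz inequality, $\sum g\operatorname{div}\Theta=O(I/\sqrt{\log L_0})$. Summation by parts also gives $\sum g\operatorname{div}J'=O(I/L_0)$.

\emph{The main term.} Let $g_T$ be the mean of $g$ over the vertices of $T$. Combining these estimates with \eqref{eq:discretize}--\eqref{eq:flow}, we obtain
\[
\int gS=\sum_T(\pi A-|T|)\,g_T+O\bigl((\eps+1/\sqrt{\log L_0})\,I\bigr).
\]
A triangle with $a(T)=a$ lies in $D(a,2.1)$, so at most $12$ such triangles have area greater than $\pi A$. For large $L_0$, the function $g$ varies by a factor at most $2$ over distances at most $5$. Hence, by \eqref{eq:area},
\[
\sum_T(\pi A-|T|)g_T+\int g\,dm\ge\sum_T\bigl||T|-\pi A\bigr|g_T+(150-144)\sum_a\eta_ag(a)\ge\frac12\int g\,d\gamma .
\]
This dominates the error when $L_0$ is large and $\eps$ is small.
\end{proof}

We use the proposition in the following form. Let $\omega(z)=\frac1{2\pi}K_0(|z|/L)$ be the fundamental solution of $-\Delta+L^{-2}$.

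\begin{prop}\label{prop:potential}
Let $M$ be a constant and let $\eps$ be small enough. There are a constant $L$ and a smooth function $G$, with $\DD\le G\le C$ and $|\nabla G|+|\nabla^2G|\le CG$, such that $k=\omega*(S+m)$ satisfies
\[
\Delta k=L^{-2}k-S-m,\qquad k\ge cG\ge M\DD .
\]
Moreover, $\omega*(\DD\varpi)\le CG$ and $|\nabla\omega|*(\DD\varpi)\le CG\,r^{-1}Y^{-1-s}$.
\end{prop}
\begin{proof}
We have $|\nabla\omega|\le1/(2\pi|z|)$ and $|\nabla\omega|\le C(L^{-1}+|z|^{-1})\omega$. Fix $L_1$ so large that $g=\min(\omega,\omega(L_1))$ satisfies $|\nabla g|\le g/L_0$ for all $L\ge L_1$. Put $G=g*\DD$.

Proposition~\ref{prop:kershner}, applied to the translates of $g$, gives $g*(S+m)\ge cG$. Next, $0\le\omega-g\le\frac1{2\pi}\log^+(L_1/|z|)$. Since $s>0$, the function $\varpi$ has bounded local logarithmic potentials, so $(\omega-g)*(\DD\varpi)\le C\DD$. Thus
\[
k\ge cG-C\DD,\qquad G\ge c\,\omega(L_1)\DD,
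\]
with constants independent of $L$. As $\omega(L_1)\to\infty$ with $L$, a large fixed $L$ gives the lower bounds.

For the upper bounds, the region $|z-\zeta|\ge L_1$ contributes $O(G)$ to each convolution. The rest is covered by the logarithmic estimate above and by
\[
\int_{D(z,L_1)}\frac{\varpi(\zeta)}{|z-\zeta|}\le Cr^{-1}Y^{-1-s}.\qedhere
\]
\end{proof}

\section{The hexagonal model and its first variation}\label{sec:model}

In this section $Z=\Lambda$ and $\nu$ is small. Put
\[
\rho_0=\rho_\Lambda,\qquad u_0=\log\rho_0,\qquad B=Y^{-\nu}.
\]
Let $V_0\ge0$ be a periodic function with $\Delta V_0=1/A-2\pi n_\Lambda$. We have $\Delta u_0=\rho_0^2-2\pi n_\Lambda$, so $\rho_0^2$ has mean $1/A$. By sixfold symmetry, the cusp at $0$ has a coordinate $\zeta=c'z+O(z^7)$ in which the metric is $|d\zeta|/(|\zeta|\log(1/|\zeta|))$.

Let $\varphi_w$ be an automorphism of $\D$ taking $0$ to $w$, and define $h_0(R(w))=\frac14\|R\circ\varphi_w\|_\nu^2$. This is a bounded positive solution of
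\begin{equation}\label{eq:h0}
-\Delta h_0+\eps\rho_0^2h_0=\eps .
\end{equation}
By Lemma~\ref{lem:max} it is the only bounded solution, so it is invariant under symmetries. Its value on $\PP$ is $h_*=\frac14\|R\|_\nu^2$. Integrating \eqref{eq:h0} over a period gives
\begin{equation}\label{eq:mean}
\int_{\C/\Lambda}\rho_0^2(h_0-A)=0 .
\end{equation}
In the cusp we may separate variables, and only angular frequencies divisible by six occur. This gives
\begin{equation}\label{eq:cusp}
h_0=\alpha\bigl(\log(1/|\zeta|)\bigr)^{-\nu}+O_\nu(|\zeta|^2),\qquad\alpha\ge0,
\end{equation}
and the expansion may be differentiated once.

\begin{lem}\label{lem:h0}
We have
\[
(A-C\eps)B\le h_0\le AB+C\eps,\qquad h_0(z)\le h_*-c\eps\dist(z,\PP)^2 .
\]
\end{lem}
\begin{proof}
Put $w=u_0-V_0$. The cusp expansion shows that $w=-\log Y+O(1)$ and $|\nabla w|^2=\rho_0^2+O(1)$. Hence
\[
(-\Delta+\eps\rho_0^2)(Ae^{\nu w})=e^{\nu w}\bigl(\nu+A\nu^2(\rho_0^2-|\nabla w|^2)\bigr)=\eps B\,(1+O(\nu)).
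\]
Let $k_0\ge0$ be bounded and periodic, with $-\Delta k_0$ equal to $\log Y$ minus its mean. We have $1-\nu\log Y\le B\le1$. So for large $C$, the function $(1-C\nu)Ae^{\nu w}$ is a subsolution of \eqref{eq:h0}, and $(1+C\nu)Ae^{\nu w}+2\eps\nu k_0$ is a supersolution. Lemma~\ref{lem:max} gives the first assertion. By elliptic estimates, $h_0-A$ and each of its derivatives are $O(\eps)$ away from $\Lambda$.

Lemma~\ref{lem:mono} applies to $u_0$ with $V=2\rho_0^2$. For $\partial=\partial_x$ or $\partial_y$ we then have
\[
(\Delta-\eps\rho_0^2)(-\partial h_0)=-2\eps\rho_0^2h_0\,\partial u_0\ge0\quad\text{on }T_0\setminus\{0\}.
\]
In view of \eqref{eq:cusp}, the lemma also applies to $-h_0$.

The minimum $\rho_0(p_0)^2$ of $\rho_0^2$ is less than its mean $1/A$. Therefore
\[
\Delta h_0(p_0)=\eps\bigl(\rho_0(p_0)^2h_*-1\bigr)\le-c\eps .
\]
The Hessian at $p_0$ is scalar by threefold symmetry. This proves the second assertion near $p_0$, and monotonicity along segments extends it to $T_0$.
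\end{proof}

Choose smooth versions $\xi^\sigma$ of the fields $d^\sigma$, all with the same profile. Each is parallel to $\sigma$, is constant along $\sigma$, and passes from $0$ to $e_\sigma$ within the middle third of $\sigma$. For a slip field put
\[
\xi_d=d(0)+\sum_\sigma t_\sigma\bigl(\xi^\sigma-\xi^\sigma(0)\bigr).
\]
Thus $\xi_d=d(\lambda)$ on $D(\lambda,1/2)$ for each $\lambda\in\Lambda$.

\begin{lem}\label{lem:variation}
For each slip field $d$, the linearized system
\begin{equation}\label{eq:lin}
\Delta u_1=2\rho_0^2u_1,\qquad\Delta h_1=\eps\rho_0^2(h_1+2h_0u_1)
\end{equation}
has a solution on $\C\setminus\Lambda$ of the form
\[
u_1[d]=-\xi_d\cdot\nabla u_0+\sum t_\sigma\dot u^\sigma,\qquad
h_1[d]=-\xi_d\cdot\nabla h_0+\sum t_\sigma\dot h^\sigma,
\]
where
\[
|\dot u^\sigma|\le Cr\,e^{-\dist(z,\sigma)},\qquad|\dot h^\sigma|\le C\eps\, r^{1/2}e^{-\dist(z,\sigma)}.
\]
The pairs $(u_0,u_1)$ and $((h_0-A)/\eps,\,h_1/\eps)$ are models, and $h_1[d]=0$ on $\PP$.
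\end{lem}
\begin{proof}
Derivatives of $(u_0,h_0)$ solve \eqref{eq:lin}, so it suffices to treat $d^\sigma$ for $\sigma=\{0\le y\le3/2\}$. Write $\xi^\sigma=\phi(y)\partial_x$. We must solve
\begin{align*}
(\Delta-2\rho_0^2)\dot u&=\phi''\partial_xu_0+2\phi'\partial_x\partial_yu_0,\\
(\Delta-\eps\rho_0^2)\dot h&=\phi''\partial_xh_0+2\phi'\partial_x\partial_yh_0+2\eps\rho_0^2h_0\dot u .
\end{align*}
The terms containing $\phi$ are odd across every mirror $x\in\frac{\sqrt3}2\Z$. We therefore solve in $\Sigma=\{0<x<\sqrt3/2\}$, which contains no lattice point, with zero boundary values, and extend by odd reflection.

The potentials are positive, so exhaustion gives solutions dominated by the ordinary Green potentials in $\Sigma$ of the moduli of the right sides. The Green function of $\Sigma$ decays at the exponential rate $2\pi/\sqrt3>1$. The first right side is bounded and supported in $1/2\le y\le1$. Hence $|\dot u|\le Ce^{-|y|}\dist(z,\partial\Sigma)$. The second right side is then $O(\eps e^{-|y|}/r)$, which is locally in $L^{4/3}$. Hence $|\dot h|\le C\eps e^{-|y|}\dist(z,\partial\Sigma)^{1/2}$. Bounds for derivatives away from $\Lambda$ follow from elliptic estimates.

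The functions $r|\nabla u_0|$ and $r|\nabla h_0|$ are bounded, and $d-\xi_d=O(r)$. So $u_1[d]+d\cdot\nabla u_0$ and $h_1[d]+d\cdot\nabla h_0$ are bounded. By Lemma~\ref{lem:max}, this property characterizes the solution of \eqref{eq:lin}. The characterization shows that $u_1,h_1$ commute with symmetries and have the required values on rigid fields. The last assertion follows from Lemma~\ref{lem:sym}.
\end{proof}

\section{Proof of the covering theorem}\label{sec:proof}

We return to a set $E$ with $\gamma\ne0$. Write $\rho=\rho_Z$, $u=\log\rho$ and $B=Y^{-\nu}$. Each $a\in Z$ has another point of $Z$ at a distance between $1$ and $5$. So \eqref{eq:hempel} and \eqref{eq:punct} give
\begin{equation}\label{eq:rho}
u=-\log(rY)+O(1/Y),\qquad(\Delta-\eps\rho^2)B=O(\eps\rho^2/Y).
\end{equation}
The constant in the first estimate depends only on $\eta$.

\subsection{The hyperbolic metric}
We first show that the discarded points of $E$ supply the measure $m$. Let $\psi$ be a smooth probability density supported in $\eta/3<|z|<\eta/2$, with $\psi\le10\eta^{-2}$.

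\begin{lem}\label{lem:spare}
If $\eta$ is a sufficiently small absolute constant, then
\[
\rho_E^2\ge\rho^2+900\sum_a\eta_a\psi(\cdot-a).
\]
\end{lem}
\begin{proof}
In this proof all constants are absolute. The summands have disjoint supports, so fix $a$ with $\eta_a>0$. The function $w=\min(1,\log(\rho_E/\rho))$ is nonnegative and continuous on $\C\setminus Z$, and it satisfies $\Delta w\le7\rho^2w$ there.

The disk $D(b_a,\eta_a)$ misses $Z$, so $\rho\le4/\eta_a$ near $b_a$. By \eqref{eq:hempel}, $w=1$ on $D(b_a,c\eta_a)$. The circle $|z-a|=\eta_a/4$ and the shortest segment joining it to $b_a$ stay at distance at least $\eta_a/4$ from $Z$. The weak Harnack inequality therefore gives $w\ge c$ on this circle.

Put $l=\log(\eta/|z-a|)$. By \eqref{eq:punct}, $\Delta l^4\ge12\rho^2l^4$. So $w\ge cl^4/\log^4(1/\eta_a)$ for $\eta_a/4\le|z-a|<\eta$. Together with \eqref{eq:hempel}, this gives
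\[
\rho_E^2-\rho^2\ge2w\rho^2\ge\frac c{\eta^2\log^6(1/\eta_a)}
\]
on the support of $\psi(\cdot-a)$. Since $\eta_a<\eta$, this exceeds $9000\eta_a/\eta^2$ when $\eta$ is small.
\end{proof}

For regular $a$, let $u_a=u_0+u_1[d_a]$ and $h_a=h_0+h_1[d_a]$, read in the chart at $a$.

\begin{lem}\label{lem:u}
Let $s$ be small enough in terms of $\eta$, and let $a$ be regular. Then $u=u_a+O(\DD Y^{-s})$ on $D(a,r_0)$, and $u=u_a+O(\DD)$ in $C^1$ on the thick part of $D(a,5)$.
\end{lem}
\begin{proof}
Work in the chart at $a$. By \eqref{eq:chart}, there is a diffeomorphism $\Phi$ defined on $D(0,N)$ that equals $z+v(\lambda)$ on $D(\lambda,1/4)$ for each $\lambda\in\Lambda$ and satisfies
\[
\Phi=\mathrm{id}+\xi_d+O(\tau^2e^{4\kappa|z|})\quad\text{in }C^2 .
\]
Put $U=(u_0+\sum t_\sigma\dot u^\sigma)\circ\Phi^{-1}$. The linear term of $\Delta U-e^{2U}$ vanishes by \eqref{eq:lin}. The quadratic term is bounded near the cusps, because $\rho_0\dot u^\sigma$ is. So $W=u-U$ satisfies
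\[
\Delta W=VW+O(\tau^2e^{4\kappa|z|}),\qquad V=\frac{e^{2u}-e^{2U}}{u-U}.
\]
By \eqref{eq:rho}, $W$ tends to $0$ at the cusps, $|W|\le C_0$ and $V\ge\rho^2/C_0$. The function
\[
H=\exp\bigl(s(u_0-V_0)+s\langle z\rangle\bigr)\circ\Phi^{-1}
\]
is comparable to $Y^{-s}e^{s|z|}$ and satisfies $\Delta H\le C_0s\rho^2H$. Once $\tau_0$ is small, $C_0$ depends only on $\eta$. We fix $s\le1/(2C_0^2)$, so that $\Delta H\le VH/2$.

Apply the maximum principle on the image under $\Phi$ of the union of the Voronoi cells of $\Lambda$ contained in $D(0,N)$. On its boundary $H\ge ce^{sN}\ge c\tau^{-2}$. Since $4\kappa<s$, we obtain $|W|\le C\tau^2H$. Elliptic estimates bound $\nabla W$ on the thick part. Finally, $U=u_a$ near $a$, and $U=u_a+O(\tau^2)$ in $C^1$ on the thick part of $D(a,5)$.
\end{proof}

\subsection{An approximate solution}
For irregular $a$ put $h_a=AB$. Define
\[
\tilde h=\sum_a\theta_ah_a,\qquad S=-\eps^{-1}\Delta\tilde h+\rho^2\tilde h-1 .
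\]

\begin{lem}\label{lem:approx}
We have
\begin{equation}\label{eq:htilde}
(A-C\eps)B\le\tilde h\le AB+C\eps,\qquad\tilde h\le h_*+C_1\eps\DD
\end{equation}
for a constant $C_1$. Moreover, \eqref{eq:S} and \textup{(H1)--(H3)} hold with
\[
P=Au-(\tilde h-A)/\eps,\qquad q=\rho^2(\tilde h-A).
\]
\end{lem}
\begin{proof}
The first two bounds follow from Lemmas~\ref{lem:h0} and~\ref{lem:variation}. For regular $a$, these lemmas also give
\[
h_a\le h_*-c\eps\dist(z,\PP)^2+C\eps\tau\dist(z,\PP)\le h_*+C\eps\tau^2
\]
on the support of $\theta_a$. For irregular $a$ we have $h_a\le A\le h_*+C\eps$. This proves \eqref{eq:htilde}.

Equation \eqref{eq:S} follows from $\Delta u=\rho^2-2\pi n_Z$; the Laplacian of the bounded function $\tilde h$ has no atoms. By Lemma~\ref{lem:chart}(3),
\begin{equation}\label{eq:patch}
\tilde h=h_a+O(\eps\DD)\quad\text{in $C^2$ on the thick part of }D(a,5).
\end{equation}
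This remains true when irregular vertices are involved, because every $h_{a'}$ is $A+O(\eps)$ there. Together with Lemma~\ref{lem:u}, it gives (H2).

By \eqref{eq:patch}, it suffices to check (H1) for $h_a$ on the support of $\theta_a$. For irregular $a$, use \eqref{eq:rho}. For regular $a$, equations \eqref{eq:h0} and \eqref{eq:lin} give
\[
-\eps^{-1}\Delta h_a+\rho^2h_a-1=\bigl(\rho^2-\rho_0^2(1+2u_1)\bigr)h_0+(\rho^2-\rho_0^2)h_1 .
\]
Here $u_1=O(\tau r)$ and $h_1=O(\eps\tau r^{1/2})$, since $d_a(0)=0$. So the right side is $O(\DD\varpi)$ by Lemma~\ref{lem:u}.

For (H3), note that $|q|\le C\eps\rho^2(1+\log Y)$, and that $\rho^2(1+\log Y)$ is uniformly locally integrable. This settles irregular $a$. For regular $a$, on the support of $\chi_a$,
\[
q=\rho_0^2(h_0-A)+\rho_0^2\bigl(2u_1(h_0-A)+h_1\bigr)+O\bigl(\eps\tau^2\rho_0^2(1+\log Y)\bigr).
\]
Expanding also in the positions of the six neighbors of $a$, we obtain
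\[
\int\chi_aq=l_0+l_1(d_a)+O(\eps\tau^2).
\]
Here $l_0=0$ by \eqref{eq:mean}. The functional $l_1$ is linear and invariant under the symmetries fixing $0$, so it vanishes by Lemma~\ref{lem:sym}.
\end{proof}

\subsection{The barrier}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\ell(f)=1$. Then $E=\C\setminus f(\D)$ meets every closed unit disk.

Suppose first that $E$ is congruent to $\Lambda$, say $E=\Lambda$. Lemmas~\ref{lem:compare} and~\ref{lem:h0} give $\|f\|_\nu^2\le4h_0(f(0))\le4h_*=\|R\|_\nu^2$. Equality holds exactly when $f$ is a covering and $f(0)\in\PP$. These are the functions in the statement.

Otherwise $\gamma\ne0$, and we prove strict inequality. Apply Proposition~\ref{prop:potential} with $m_a=\psi(\cdot-a)$ and $M=3C_1$. Note that $m\le C\DD$, so the upper bounds of that proposition apply to $k$ and $\nabla k$. Put
\[
h=\tilde h-\eps Bk-\eps^{3/2}GY^{-s/2}.
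\]

\emph{The size of $h$.} For small $\nu$ we have $Y^{-s/2}\le B$, so \eqref{eq:htilde} gives $h\ge(A-C\eps)B>0$. In particular $h\ge1/3$ on the support of $m$. Where $B\ge1/2$,
\[
h\le h_*+C_1\eps\DD-\eps k/2<h_* .
\]
Where $B<1/2$, we have $h\le A/2+C\eps<h_*$. Thus $0<h<h_*$ on $\C\setminus Z$.

\emph{The differential inequality.} By Lemma~\ref{lem:spare}, $\rho_E^2h\ge\rho^2h+m$. Hence, off $E$,
\begin{align*}
-\eps^{-1}\Delta h+\rho_E^2h-1\ge{}&L^{-2}Bk+\sqrt\eps\,(\Delta-\eps\rho^2)(GY^{-s/2})\\
&+(1-B)(S+m)+2\nabla B\cdot\nabla k+k(\Delta-\eps\rho^2)B .
\end{align*}
We have $0\le1-B\le\nu\log Y$ and $|\nabla B|\le C\nu\rho$. By (H1), \eqref{eq:rho} and Proposition~\ref{prop:potential}, the second line is $O(\eps G\rho^2Y^{-s/2})$.

Near $Z$ we have $\Delta Y^{-s/2}=\frac s2(1+\frac s2)(rY)^{-2}Y^{-s/2}$. So for small $\eps$,
\[
(\Delta-\eps\rho^2)(GY^{-s/2})\ge G\,(c\rho^2Y^{-s/2}-C).
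\]
Altogether, for small $\eps$,
\[
-\eps^{-1}\Delta h+\rho_E^2h-1\ge G\Bigl(cL^{-2}B+\sqrt\eps\,\bigl(c\rho^2Y^{-s/2}-C\bigr)\Bigr).
\]
The coefficient of $\sqrt\eps$ is positive when $r$ is less than a constant independent of $\nu$. Elsewhere $B\ge1/2$, and the first term dominates for small $\nu$. So the right side is positive.

Lemma~\ref{lem:compare} now gives $\|f\|_\nu^2\le4h(f(0))<4h_*=\|R\|_\nu^2$. None of the restrictions on $\nu$ depended on $E$.
\end{proof}

\section{Metrics with conical singularities}\label{sec:cone}

By Heins' Perron method~\cite{Hei}, $\rho_{E,\beta}$ dominates every $C^2$ density on $\C\setminus E$ that has curvature at most $-1$ and is $O(|z-a|^{-\beta})$ at each $a\in E$. Write a density as $\sqrt{\beta/A}\,e^{\beta\phi}$. The two conditions become
\begin{equation}\label{eq:sub}
A\Delta\phi\ge e^{2\beta\phi}\ \text{ off }E,\qquad\phi\le-\log|z-a|+O(1)\ \text{ at each }a\in E .
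\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
\emph{The lattice.} Map a face of $\Lambda$ conformally onto the regular hyperbolic triangle with angles $\pi(1-\beta)/3$, and extend the induced metric by reflection. The logarithm of the ratio of $\rho_{\Lambda,\beta}$ to this density is nonnegative, bounded, periodic and subharmonic. It is therefore constant, and the constant is $0$ because both curvatures are $-1$. By the Schwarz triangle formula (see~\cite{AG}), the density equals $2L_\beta$ on $\PP$. Let $\phi_0$ be the corresponding function $\phi$, and let $\phi_*$ be its value on $\PP$.

The function $\phi_0-V_0$ is bounded, and
\[
A\Delta(\phi_0-V_0)=e^{2\beta\phi_0}-1 .
\]
It is strictly subharmonic where it is positive, so $\phi_0\le V_0$. For small $\beta$ the right side is then bounded in $L^3$, so $\phi_0-V_0$ is $C^1$ with bounded oscillation. Since $e^{2\beta\phi_0}$ has mean $1$, it follows that $\phi_0=V_0+O(1)$.

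By symmetry, $\nabla\phi_0=-z/|z|^2+o(1)$ at $0$. So Lemma~\ref{lem:mono} applies with $V=(2\beta/A)e^{2\beta\phi_0}$. Since $\Delta\phi_0(p_0)\ge c$, we obtain
\[
\phi_0\ge\phi_*+c\dist(z,\PP)^2 .
\]
This proves the theorem when $E$ is congruent to $\Lambda$.

\emph{The approximate solution.} Now let $\gamma\ne0$. The construction of $u_1$ in Lemma~\ref{lem:variation} applies with $\phi_0$ in place of $u_0$ and $V$ in place of $2\rho_0^2$. The uniqueness step holds because $\inf V>0$, so that bounded solutions of $\Delta w=Vw$ vanish. We obtain a model $(\phi_0,\phi_1)$ with $\Delta\phi_1=V\phi_1$ and $\phi_1[d]=0$ on $\PP$. If $d(0)=0$, then $\phi_1[d]=O(\|d\|\,|z|)$ near $0$.

Put $\phi_a=\phi_0+\phi_1[d_a]$ for regular $a$, and $\phi_a=Y$ otherwise. Define
\[
\tilde\phi=\sum\theta_a\phi_a,\qquad S=A\Delta\tilde\phi+2\pi A\,n_Z-e^{2\beta\tilde\phi},\qquad P=A\tilde\phi,\qquad q=1-e^{2\beta\tilde\phi}.
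\]
Then \eqref{eq:S} holds. Completing the square as in Lemma~\ref{lem:approx} gives $\tilde\phi\ge\phi_*-C_1\DD$ for a constant $C_1$. By Lemma~\ref{lem:chart}(3), $\tilde\phi=\phi_a+O(\DD)$ in $C^2$ on the thick part of $D(a,5)$, which gives (H2). For regular $a$,
\[
A\Delta\phi_a-e^{2\beta\phi_a}=-e^{2\beta\phi_0}\bigl(e^{2\beta\phi_1}-1-2\beta\phi_1\bigr)
\]
off the lattice. Hence $S=O(\DD r^{-2\beta})$, which gives (H1).

We always have $\int\chi_aq=O(\beta)$. For regular $a$, expansion gives $\int\chi_aq=l_0+l_1(d_a)+O(\beta\tau^2)$. Here $l_0=0$ because $e^{2\beta\phi_0}$ has mean $1$, and $l_1=0$ by Lemma~\ref{lem:sym}. Thus (H3) holds with $\eps=\beta$.

\emph{The barrier.} Apply Proposition~\ref{prop:potential} with $m_a=\delta_{b_a}$ and $M=C_1$. Let $Z'$ be the union of $Z$ and the points $b_a$, and let $r'=\dist(z,Z')$. The set $Z'$ has boundedly many points in each unit disk. Let $\zeta\ge0$ have compact support, be smooth off $0$, and equal $|z|^{3/2}$ near $0$. Put
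\[
\phi=\tilde\phi+k/A+\sqrt\beta\,G\sum_{b\in Z'}\zeta(\cdot-b).
\]
Since $A<1$, we have $\phi>\phi_*$ everywhere. Also $0\le\phi-\tilde\phi\le CG(1+|\log r'|)$. For small $\beta$ this gives $e^{2\beta\phi}-e^{2\beta\tilde\phi}\le C\beta G\,r'^{-1/2}$. Hence, off $Z'$ and for small $\beta$,
\[
A\Delta\phi-e^{2\beta\phi}\ge G\Bigl(cL^{-2}+\sqrt\beta\,(c\,r'^{-1/2}-C)-C\beta\,r'^{-1/2}\Bigr)>0 .
\]
The logarithmic pole of $\phi$ has coefficient $1$ at each point of $Z$. A point of $Z'\setminus Z$ equals $b_a$ for at most nine vertices $a$, so its coefficient is at most $2700\eta/(2\pi A)<1$. Thus \eqref{eq:sub} holds, and $\rho_{E,\beta}>2L_\beta$ on $\C\setminus E$.
\end{proof}

\section{The Ahlfors--Grunsky function}\label{sec:AG}

We use the following facts from \cite[Section~3, Lemma~4.2 and Propositions~5.1, 5.4, 6.3]{Zha}. There is a holomorphic family $H_\lambda$, $|\lambda|<1/2$, of quasiconformal maps of the sphere, with $H_0=\mathrm{id}$. For real $t$, the map $H_t$ preserves $\D$ and commutes with reflection in $\partial\D$. There are holomorphic functions $\tilde f_t$ on $\D$, with $\tilde f_0=F$, and a point $p\in\D$ such that:
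\begin{enumerate}
\item $\tilde f_t\circ H_t$ has Jacobian $|F'|^2$, and $b(\tilde f_t)\le b(F)+O(t^2)$;
\item $F\circ\varphi_p$ is the Ahlfors--Grunsky function, up to a rotation of $\D$ and a similarity;
\item the maps $H_t$ are conformal near $p$, with hyperbolic derivative $1+q_0t+O(t^2)$ at $p$, where $q_0\ne0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:AG}]
Put $f_t=\tilde f_t\circ\varphi_{H_t(p)}$, and let $\varrho_t(z)$ be the hyperbolic distance from $H_t(z)$ to $H_t(p)$. By (1),
\[
\|f_t\|_\nu^2=\frac{2\eps}\pi\int_\D|F'|^2\,Q_\nu(\cosh\varrho_t).
\]
The number $\tanh^2(\varrho_t/2)$ is a cross-ratio of $H_t(z)$, $H_t(p)$ and their reflections. It therefore extends to a holomorphic function of $\lambda$ omitting $0$ and $1$. The Schwarz--Pick lemma and \eqref{eq:hempel} give
\[
|\partial_t\varrho_t|\le C\varrho_t\bigl(1+\log^+(1/\varrho_t)\bigr),\qquad|t|\le1/4 .
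\]
The function $j_\nu(\varrho)=-\frac d{d\varrho}Q_\nu(\cosh\varrho)$ is positive. It is $O_\nu(1/\varrho)$ at $0$ and $O_\nu(e^{-(1+\nu)\varrho})$ at infinity. Also $|F'|\le C\rho_\D$, since $b(F)<\infty$. We may thus differentiate under the integral for small $t$, and
\[
\frac d{dt}\|f_t\|_\nu^2\Big|_{t=0}=-\frac{2\eps}\pi I(\nu),\qquad
I(\nu)=\int_\D|F'|^2j_\nu(\varrho_0)\,\partial_t\varrho_t\big|_{t=0}.
\]
The function $I$ is holomorphic for $\operatorname{Re}\nu>0$.

By (3), $\partial_t\varrho_t|_{t=0}=(q_0+o(1))\varrho_0$ as $z\to p$, and $F'(p)\ne0$. As $\nu\to\infty$, a small fixed disk about $p$ contributes to $I(\nu)$ a term with the sign of $q_0$ and modulus at least $c\nu^{-2}$. The rest of $\D$ contributes an exponentially small term. So $I\not\equiv0$, and its zeros do not accumulate in $(0,\infty)$.

If $I(\nu)\ne0$, one sign of $t$ increases $\|f_t\|_\nu$ to first order, while $b(f_t)\le b(f_0)+O(t^2)$. By (2), this proves the theorem.
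\end{proof}

\end{document}
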